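\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stability of multi-Gaussons]{On the stability of multi-Gaussons\\ for the logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a sum of any number of receding Gaussons, in any dimension, is orbitally stable in the energy space up to times $\exp(\delta^{-c})$, where $\delta$ is the size of the perturbation. The only assumption is an explicit condition on the relative speeds, which is void for equal amplitudes. For arbitrary amplitudes and arbitrary distinct velocities, we prove stability up to times $\exp(c\log^2\delta)$. We also show, with no symmetry assumption, that the Gausson is the only real standing wave which is orbitally stable with a Lipschitz estimate.
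\end{abstract}

\maketitle

\section{Introduction}

The logarithmic Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_tu+\Delta u+u\log|u|^2=0,\qquad u:\R\times\R^n\to\mathbb C,\quad n\ge1,
\end{equation}
was proposed in \cite{BM} as a model of nonlinear wave mechanics; see \cite{Carles} for a survey. It is globally well posed \cite{CH,Caz} in
\[
W=\{u\in H^1(\R^n):|u|^2\log|u|^2\in L^1(\R^n)\},
\]
and it conserves the mass and the energy
\[
M(u)=\int|u|^2,\qquad E(u)=\int|\nabla u|^2-\int|u|^2\log|u|^2 .
\]
Its real standing waves $e^{i\omega t}\varphi(x)$ are given by
\begin{equation}\label{ell}
-\Delta\varphi+\omega\varphi=\varphi\log\varphi^2,\qquad\varphi\in H^1(\R^n).
\end{equation}
For $n\geq 3$, d'Avenia, Montefusco and Squassina \cite{DMS} found infinitely many radial solutions of \eqref{ell} (for their uniqueness, see \cite{LSZ}). They proved that the \emph{Gausson}
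\[
\g_\omega(x)=e^{(\omega+n-|x|^2)/2}
\]
is the only positive solution up to translations and that it is nondegenerate, and they pointed to the stability theory of \eqref{nls} as the intended application.

A single Gausson is orbitally stable \cite{Caz,CL,Ard}. Here we study several of them. Fix $N\ge2$, frequencies $\omega_1,\dots,\omega_N\in\R$ and pairwise distinct velocities $v_1,\dots,v_N\in\R^n$. For $\theta\in\R^N$ and $y\in(\R^n)^N$ put
\[
\G[\theta,y]=\sum_{j=1}^N\Gamma_j,\qquad \Gamma_j(x)=e^{i(\theta_j+v_j\cdot x/2)}\g_{\omega_j}(x-y_j),
\]
and let
\[
m_j=M(\Gamma_j),\qquad E_*=\sum_jE(\Gamma_j)=\sum_j\big(|v_j|^2/4-\omega_j\big)m_j .
\]
Each $\Gamma_j$ is the initial datum of a solitary wave $G_j(t)$ with velocity $v_j$. Ferriere \cite{F2} constructed a solution $U$, the \emph{multi-Gausson}, such that
\begin{equation}\label{multi}
\Big\|U(t)-\sum_jG_j(t)\Big\|_\Sigma\le Ce^{-ct^2},\qquad t\ge0,
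\end{equation}
where $\Sigma=\{u\in H^1:|x|u\in L^2\}$; see \cite{Ben} for perturbed nonlinearities. As far as we know, the only available control on perturbations of $U$ is the $L^2$ estimate of \cite{CH}, on which the superposition principle of \cite{F1} also rests. It follows a perturbation of size $\delta$ for a time of order $|\log\delta|$.

For other Schr\"odinger equations, Martel, Merle and Tsai \cite{MMT} proved in dimension $n\le3$ that sums of solitary waves with large enough relative speeds are stable. Their tool is the almost monotonicity of a localized momentum, which requires a nonlinearity that is flat at zero. The logarithm is at the opposite extreme. Gaussons of arbitrarily small mass exist and all have the same width, and the nonlinear part of the momentum flux is \emph{quadratic} in $u$, with the wrong sign.

Given $c,\delta>0$, we say that a solution $u\in C(\R;W)$ is \emph{$(c,\delta)$-close to a sum of Gaussons at time $T$} if $T\ge c^{-1}|\log\delta|^{1/2}$ and, for some $\theta^0,y^0$,
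\begin{equation}\label{close}
\|u(T)-\G[\theta^0,y^0]\|_2\le\delta,\qquad E(u)\le E_*+\delta,\qquad\max_j|y^0_j-v_jT|\le cT .
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{speed}
|v_j-v_k|^2>4|\omega_j-\omega_k|\qquad\text{for all }j\ne k .
\end{equation}
There exist $c,\delta_0>0$ such that, if $0<\delta\le\delta_0$ and $u$ is $(c,\delta)$-close to a sum of Gaussons at time $T$, then for every
\[
T\le t\le T\exp(\delta^{-c})
\]
there are $\theta(t)$ and $y(t)$ with
\begin{equation}\label{concl}
\|u(t)-\G[\theta(t),y(t)]\|_W\le\delta^{1/10},\qquad\max_j|y_j(t)-y_j^0-v_j(t-T)|\le\delta^{1/10}t .
\end{equation}
\end{theorem}

Condition \eqref{speed} is of the type used in \cite{MMT}. It always holds for Gaussons of equal amplitude, however slowly they separate. Without it we still go beyond every power of $1/\delta$.

\begin{theorem}\label{general}
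For arbitrary frequencies and arbitrary distinct velocities, the statement of Theorem~\ref{main} holds on the interval $T\le t\le T\exp(c\log^2\delta)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $U$ satisfy \eqref{multi}. There exist $c,C,\delta_0>0$ such that $\|u(0)-U(0)\|_W\le\delta\le\delta_0$ implies
\[
\inf_{\theta,y}\|u(t)-\G[\theta,y]\|_W\le C\big(\delta^c+e^{-ct^2}\big)
\]
for $0\le t\le\exp(c\log^2\delta)$, and for $0\le t\le\exp(\delta^{-c})$ if \eqref{speed} holds.
\end{corollary}

The main step is a monotonicity formula valid for every finite energy solution (Proposition~\ref{mono}). We do not separate the Gaussons by prescribed hyperplanes. The solution itself selects the interfaces through a maximization problem, and this forces them to avoid all lumps of mass. As a result, the only part of the solution which can spoil monotonicity at time $t$ is the one where $|u|^2\le t^{-1/8}$. The logarithm now helps, because that part has energy of order $\log t$ per unit mass.

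We do not prove stability for all times, and we do not know whether it holds. Remark~\ref{sharp} shows that the error in our monotonicity formula, which just fails to be summable over dyadic times, is of the optimal order.

In the last section we ask whether other real standing waves share the stability of the Gausson. Excited states are commonly expected to be unstable, but the known results mostly concern radial states and vortices (see the introduction of \cite{CLC}). We obtain the following counterpart of the nondegeneracy theorem of \cite{DMS}.

\begin{theorem}\label{only}
Let $\varphi\ne0$ be a real solution of \eqref{ell}. The estimate
\begin{equation}\label{lip}
\sup_{t\ge0}\,\inf_{\theta\in\R,\,y\in\R^n}\|u(t)-e^{i\theta}\varphi(\cdot-y)\|_2\le C\|u(0)-\varphi\|_\Sigma
\end{equation}
holds for some $C$ and all $u(0)$ near $\varphi$ in $\Sigma$ if and only if $\pm\varphi$ is a translate of $\g_\omega$.
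\end{theorem}

The overall scheme, in which a monotone localized momentum is combined with the coercivity of the action, is that of \cite{MMT}. Smoothed maxima were used as convex weights in many-body scattering by Graf \cite{Graf} and Yafaev \cite{Yaf}. The sup-convolution \cite{LL} and the Alexandrov--Bakelman--Pucci contact set argument \cite{CC} are borrowed from the theory of viscosity solutions.

\subsection*{Notations}
\begin{enumerate}
\item $\rho=|u|^2$, $J=\Im(\bar u\nabla u)$ and $\log_\pm s=\max\{\pm\log s,0\}$.
\item $\|\cdot\|_p$ is the norm of $L^p(\R^n)$, and orthogonality refers to $\Re\int f\bar g$.
\item The positive constants $c,C$ may depend on $n$ and on the $v_j,\omega_j$, but never on $\delta$ or on time.
\end{enumerate}

\section{The stability result}

\subsection{Recalls on the Cauchy problem}
The following facts can be found in \cite{Caz} and \cite[Section 9.3]{Cbook}. Let $A(s)=-s^2\log s^2$ on $[0,e^{-3}]$ and $A(s)=3s^2+4e^{-3}s-e^{-6}$ on $[e^{-3},\infty)$. This function is convex and increasing, and $A(s)\le Cs^2(1+\log_-s)$. The norm of $W$ is $\|\cdot\|_{H^1}+\|\cdot\|_A$, where the Luxemburg norm satisfies
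\begin{equation}\label{lux}
\min\{\|f\|_A,\|f\|_A^2\}\le\int A(|f|).
\end{equation}
We have $\Sigma\subset W$ and $E\in C^1(W)$. Solutions belong to $C(\R;W)\cap C^1(\R;W')$, and $\sup_t\|u(t)\|_W$ is controlled by upper bounds for $M$ and $E$. If $\tilde u$ has the same regularity and solves \eqref{nls} with a right-hand side $f$, the Cazenave--Haraux inequality \cite{CH} gives, for $t\geq0$,
\begin{equation}\label{ch}
\|u(t)-\tilde u(t)\|_2\le e^{2t}\Big(\|u(0)-\tilde u(0)\|_2+\int_0^t\|f\|_2\Big).
\end{equation}
We shall use the Gagliardo--Nirenberg inequality, both on $Z=\R^n$ and on unit cubes $Z$:
\begin{equation}\label{gn}
\int_Z|f|^{2+4/n}\le C\Big(\int_Z|f|^2\Big)^{2/n}\|f\|_{H^1(Z)}^2 .
\end{equation}

Since $u\log|u|^2\in L^\infty(\R;L^2_{\rm loc})$, mollifying \eqref{nls} in $x$ and passing to the limit gives
\[
\partial_t\rho=-2\operatorname{div}J,\qquad
\partial_tJ=-2\operatorname{div}\Re(\nabla u\otimes\nabla\bar u)+\tfrac12\nabla\Delta\rho+\nabla\rho
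\]
in the sense of distributions. The densities $\rho$, $J$ and $\nabla u\otimes\nabla\bar u$ belong to $C(\R;L^1)$. Hence, if $f(t,x)$ is smooth with bounded derivatives of orders $1$ to $4$, the quantity
\[
I_f(t)=\int\big(\partial_tf\,\rho+2\nabla f\cdot J\big)
\]
satisfies the virial identity
\begin{equation}\label{virial}
I_f'=Q_f-\int(\Delta^2f+2\Delta f)\rho,\qquad
Q_f=\int\big(\partial_t^2f\,\rho+4\nabla\partial_tf\cdot J+4D_x^2f(\nabla u,\nabla\bar u)\big).
\end{equation}
The integrand of $Q_f$ is the Hermitian form of $D^2_{t,x}f$ evaluated at $(u,-2i\nabla u)$. Therefore $Q_f\ge0$ whenever $f$ is convex in $(t,x)$.

\subsection{The monotonicity formula}
Let $\eta\in C_c^\infty(\R^N)$ be an even probability density, and let $\Psi$ be the convolution of $\eta$ with $\zeta\mapsto\max_j\zeta_j$. For $\lambda\in\R^N$ and $t>0$ define $\ell=(\ell_1,\dots,\ell_N)$ and $a$ by
\begin{equation}\label{weight}
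\ell_j(t,x)=\frac{v_j\cdot x}2-\Big(\frac{|v_j|^2}4+\lambda_j\Big)t,\qquad
a=t\Psi(\ell/t)=\int_{\R^N}\max_j(\ell_j-t\beta_j)\,\eta(\beta)\,d\beta .
\end{equation}
The function $a$ is convex in $(t,x)$. It is a Lipschitz function mollified at scale $t$, so its derivatives of order $k\ge1$ are $O(t^{1-k})$, uniformly in $x$.

\begin{proposition}\label{mono}
Let $u\in C(\R;W)$ solve \eqref{nls}, with $\sup_t\|u(t)\|_{H^1}\le K$. Then, for $1\le\tau\le\tau'\le2\tau$,
\[
I_a(\tau')-I_a(\tau)\ge-C\mu,\qquad
\mu:=\tau^{-\frac1{8n}}+\sup_{\tau\le t\le\tau'}\int_{\{\rho(t)\le\tau^{-1/8}\}}\rho(t),
\]
where $C$ depends only on $n,K,\eta,\lambda$ and the $v_j$.
\end{proposition}

\begin{proof}
Throughout the proof $t\in[\tau,\tau']$ and $M=M(u)$.

\emph{Step 1: thin interfaces.} For $\zeta\in\R^N$ let
\[
L(\zeta)=\log\sum_je^{\zeta_j},\qquad p_j=\partial_jL,\qquad q=\Delta L=\sum_{j\ne k}p_jp_k\le1 .
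\]
The function $L$ is convex and $0\le L-\max_j\zeta_j\le\log N$. Its second derivatives are linear combinations of the products $p_jp_k$ with $j\ne k$, and $\partial_ip_j=p_j(\delta_{ij}-p_i)$. Hence
\begin{equation}\label{q1}
|D^2L|+|D^3L|+|D^4L|\le Cq,\qquad\text{and in particular }|\nabla q|\le Cq .
\end{equation}
Moreover $p_jp_k\le e^{-|\zeta_j-\zeta_k|}$, so that
\begin{equation}\label{q2}
\int_{|b|\le R}q(\zeta-b)^{1/2}\,db\le CR^{N-1}\qquad\text{for all }\zeta\in\R^N,\ R>0 .
\end{equation}

As $|x|\rho$ need not be integrable, we renormalize the moments of $\rho$. Let $f_0(x)=L(\ell(\tau,x))$. For $f$ as in \eqref{virial} with $f-f_0$ bounded, set
\[
\langle f\rangle(t)=\int(f-f_0)\rho(t)+2\int_\tau^t\!\!\int\nabla f_0\cdot J .
\]
Then $\langle f\rangle'=I_f$ and $\langle f\rangle-\langle\tilde f\rangle=\int(f-\tilde f)\rho$. Define
\[
V(t,b)=\langle L(\ell-b)\rangle(t),\qquad b\in\R^N .
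\]
This function is smooth and convex in $b$, with $|\nabla_bV|\le M$ and
\[
\Delta_bV(t,b)=\int q(\ell-b)\rho\,dx\le M .
\]
For fixed $\beta,b'\in\R^N$, the weight $L(\ell-t\beta-b')$ is convex in $(t,x)$. So \eqref{virial} and \eqref{q1} give
\begin{equation}\label{thin}
\frac{d^2}{dt^2}V(t,t\beta+b')\ge-C_1(\Delta_bV)(t,t\beta+b').
\end{equation}

\emph{Step 2: selection of the interfaces.} Let $\kappa=\tau^{-1/2}$ and
\[
V^\kappa(t,\xi)=\max_{b\in\R^N}\Big\{V(t,b)-\frac\kappa2|b-\xi|^2\Big\}.
\]
Then $0\le V^\kappa-V\le M^2/(2\kappa)$, and every maximizer $b$ satisfies
\begin{equation}\label{contact}
\xi=Y(b):=b-\kappa^{-1}\nabla_bV(t,b),\qquad0\le D_b^2V(t,b)\le\kappa\,\mathrm{Id}.
\end{equation}
Let $e(t,\xi)$ be the minimum of $\Delta_bV(t,b)$ over the maximizers. It is a bounded, lower semicontinuous function.

For fixed $\beta$, the function $t\mapsto V^\kappa(t,t\beta)$ is the supremum over $b'$ of the functions $V(t,t\beta+b')-\kappa|b'|^2/2$. By \eqref{thin} it is semiconvex. Thus it is twice differentiable almost everywhere, and the singular part of its second derivative is nonnegative. At each $t_0$ it is touched from below by every function of the family for which $t_0\beta+b'$ is a maximizer. Using \eqref{thin} again, we see that its second derivative is at least $-C_1e(t,t\beta)$ in the sense of distributions. Therefore
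\begin{equation}\label{H}
H(t):=\int V^\kappa(t,t\beta)\eta(\beta)\,d\beta\qquad\text{satisfies}\qquad
H''\ge-C_1\int e(t,t\beta)\eta(\beta)\,d\beta .
\end{equation}

\emph{Step 3: the contact set.} Fix $t$, and let $\Lambda$ be the set of all maximizers corresponding to points $\xi\in t\operatorname{supp}\eta$. By \eqref{contact}, the compact set $\Lambda$ lies in $\{|b|\le C\tau\}$, the map $Y$ sends it onto $t\operatorname{supp}\eta$, and $0\le\det DY\le1$ on $\Lambda$. The area formula yields
\begin{equation}\label{area}
\int e(t,t\beta)\eta(\beta)\,d\beta\le\frac C{\tau^N}\int_\Lambda\Delta_bV\,db=\frac C\tau\int k\rho\,dx,
\qquad k(x):=\tau^{1-N}\int_\Lambda q(\ell(t,x)-b)\,db .
\end{equation}
By \eqref{q2} we have $k\le C$. Tile $\R^n$ by unit cubes, and call a cube $Z$ \emph{heavy} if $\int_Z\rho>\tau^{-1/4}$ and \emph{light} otherwise.

If $x$ lies in a heavy cube $Z$ and $b\in\Lambda$, then \eqref{q1} and \eqref{contact} give
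\[
\tau^{-1/4}q(\ell(t,x)-b)\le C\int_Zq(\ell-b)\rho\le C\Delta_bV(t,b)\le C\tau^{-1/2}.
\]
Hence $q\le C\tau^{-1/8}q^{1/2}$ at such points, and \eqref{q2} shows that $k\le C\tau^{-1/8}$ on heavy cubes. On the light cubes, \eqref{gn} gives
\[
\sum_{Z\text{ light}}\int_{Z\cap\{\rho>\tau^{-1/8}\}}\rho
\le\tau^{\frac1{4n}}\sum_{Z\text{ light}}\int_Z\rho^{1+2/n}\le CK^2\tau^{-\frac1{4n}} .
\]
What remains is contained in $\{\rho\le\tau^{-1/8}\}$. Thus $\int k\rho\le C\mu$, and by \eqref{H} and \eqref{area},
\begin{equation}\label{H2}
H''\ge-C\mu/\tau\qquad\text{on }(\tau,\tau').
\end{equation}

\emph{Step 4: conclusion.} By \eqref{weight} and \eqref{virial},
\[
|H-\langle a\rangle|\le M\log N+\frac{M^2}{2\kappa}\le C\tau^{1/2},\qquad\langle a\rangle'=I_a,\qquad|I_a'|\le C/\tau .
\]
Let $h=\tau^{3/4}$. If $\tau'-\tau\le2h$, the last bound proves the claim. Otherwise
\[
I_a(\tau')-I_a(\tau)=\frac{H(\tau')-H(\tau'-h)}h-\frac{H(\tau+h)-H(\tau)}h+O(\tau^{-1/4}),
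\]
and the claim follows from \eqref{H2}.
\end{proof}

\begin{remark}\label{sharp}
For bounded mass and energy, $\int\rho\log_-\rho$ is bounded, so $\mu\le C/\log\tau$. This order cannot be improved. Equation \eqref{nls} has Gaussian solutions \cite{BM} proportional to
\[
r^{-n/2}\exp\Big(-\frac{|x|^2}{2r^2}+\frac{ir'|x|^2}{4r}\Big),\qquad r''=\frac4{r^3}-\frac4r .
\]
Take $r(\tau)=\tau$, $r'(\tau)=1$ and $M=1/\log\tau$, so that $E$ stays bounded as $\tau\to\infty$. On $[\tau,(1+\eps)\tau]$ we have
\[
Q_a\le\frac C\tau\Big\|\nabla u-\frac{ix}{2t}u\Big\|_2^2\le C(\eps^2+\tau^{-2})\frac M\tau,\qquad\int\rho\,\Delta a\ge\frac{cM}\tau .
\]
For a small fixed $\eps$ and large $\tau$, it follows from \eqref{virial} that $I_a$ decreases by at least $c\eps/\log\tau$.
\end{remark}

\subsection{Gausson's coercivity}
Let $S_\omega=E+(\omega+1)M$ and $m=M(\g_\omega)$, so that $S_\omega(\g_\omega)=m$. We set
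\[
B_\omega(w)=S_\omega(w)-m+\frac2m(M(w)-m)^2,\qquad
[z]_\Gamma^2=\|z\|_{H^1}^2+\int|z|^2\log_-(|\Gamma|+|z|).
\]
The next lemma turns the nondegeneracy of the Gausson into a modulational estimate in the sense of Weinstein \cite{Wei}. Its $H^1$ part was obtained in \cite{AS} under an unproved smoothness assumption on $E$. For real functions, a global $L^2$ version is in \cite{DEFFL}. We shall need the logarithmic term as well.

\begin{lemma}\label{one}
There exist $\eps_0,C>0$ such that, if $w\in W$ and $\|w-e^{i\theta'}\g_\omega(\cdot-y')\|_2\le\eps_0$, then
\[
[w-\Gamma]_\Gamma^2\le CB_\omega(w)
\]
for some $\Gamma=e^{i\theta}\g_\omega(\cdot-y)$ with $|y-y'|\le1$.
\end{lemma}

\begin{proof}
Choose $(\theta,y)$ minimizing $\|w-\Gamma\|_2$. For small $\eps_0$ this is possible, and $|y-y'|\le1$. By invariance we may assume that $\Gamma=g:=\g_\omega$. Then $z=w-g$ is orthogonal to $ig$ and to all $\partial_kg$. With $F(s)=s\log s-s$, equation \eqref{ell} gives
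\begin{equation}\label{exp}
S_\omega(g+z)-m=\int\big(|\nabla z|^2+\omega|z|^2+R(g,z)\big),
\end{equation}
where $R(g,z)=-F(|g+z|^2)+F(g^2)+2g\log g^2\,\Re z$. By Taylor's formula,
\begin{equation}\label{taylor}
R(g,z)=-\int_0^1(1-r)\Big(2|z|^2\log|g+rz|^2+4\frac{(\Re[(g+r\bar z)z])^2}{|g+rz|^2}\Big)dr .
\end{equation}
In particular
\begin{equation}\label{Rlow}
R(g,z)\ge-2|z|^2\big(1+\log(g+|z|)\big)\ge2|z|^2\log_-(g+|z|)-C|z|^2-C|z|^{2+4/n}.
\end{equation}
By \eqref{gn}, for small $\eps_0$ we obtain
\begin{equation}\label{garding}
\tfrac12[z]_g^2\le B_\omega(w)+C\|z\|_2^2 .
\end{equation}
It remains to prove that $\|z\|_2^2\le B_\omega(w)$ if $\eps_0$ is small enough.

If not, there are $z_k=\eps_kh_k$ satisfying the orthogonality conditions, with $\eps_k\to0$, $\|h_k\|_2=1$ and $B_\omega(g+z_k)\le\eps_k^2$. By \eqref{garding}, the sequence $\{h_k\}$ is bounded in $H^1$. For $0<\vartheta<1/2$, distinguishing the sets $\{|z_k|\le\vartheta\}$ and $\{|z_k|>\vartheta\}$, we also get
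\[
\int_{\{g\le\vartheta\}}|h_k|^2\le\frac C{|\log2\vartheta|}+C(\eps_k/\vartheta)^{4/n}.
\]
Hence a subsequence converges to some $h$ strongly in $L^2$, weakly in $H^1$ and almost everywhere. Divide \eqref{exp} by $\eps_k^2$ and apply Fatou's lemma, which is allowed by \eqref{Rlow}. Since $\omega-\log g^2=|x|^2-n$, we find
\[
\int\big(|\nabla h|^2+(|x|^2-n)|h|^2-2(\Re h)^2\big)+\frac8m\Big(\int g\Re h\Big)^2\le1 .
\]
The operator $-\Delta+|x|^2-n$ has eigenvalues $0,2,4,\dots$, and the first two eigenspaces are spanned by $g$ and by the $\partial_kg$. As $\Im h\perp g$ and $\Re h\perp\partial_kg$, the left-hand side is at least $2\|h\|_2^2=2$, a contradiction.
\end{proof}

\subsection{The localized action}
Call $\lambda\in\R^N$ \emph{admissible} if $4|\lambda_j-\lambda_k|<|v_j-v_k|^2$ for $j\ne k$. In this case
\begin{equation}\label{cell}
(\ell_j-\ell_k)(t,v_jt)=t\big(|v_j-v_k|^2/4-\lambda_j+\lambda_k\big)>0,\qquad j\neq k .
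\end{equation}
For $s\in\{-1,1\}^N$ and $\gamma>0$ let $\nu^s_j=\omega_j+1+\gamma s_j$. We choose admissible vectors $\lambda^s$ as follows.
\begin{itemize}
\item For Theorem~\ref{main}, we fix $\gamma$ so small that every $\nu^s$ is admissible, and take $\lambda^s=\nu^s$.
\item For Theorem~\ref{general}, we take $\gamma=1$ and $\lambda^s=0$.
\end{itemize}
Let $\ell^s,a^s$ be given by \eqref{weight} with $\lambda=\lambda^s$, and let $\pi^s_j=(\partial_j\Psi)(\ell^s/t)$. By \eqref{cell} we can fix $\eta$ with small support and $\sigma>0$ with two properties. First, the closed balls of radius $3\sigma$ about the $v_j$ are disjoint. Second, for every $s$, we have $\Psi(\zeta)=\zeta_j$ near $\ell^s(t,x)/t$ whenever $|x-v_jt|\le3\sigma t$.

Define
\begin{equation}\label{Ds}
D_s(t)=E(u)-I_{a^s}(t)+\sum_j(\nu_j^s-\lambda_j^s)\int\pi_j^s\rho-\sum_j(1+\gamma s_j)m_j .
\end{equation}
Equivalently,
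\begin{equation}\label{Ds2}
D_s=E(u)+\int(\alpha^s\rho-2\nabla a^s\cdot J)-\sum_j(1+\gamma s_j)m_j,
\end{equation}
where $\alpha^s$ and $\nabla a^s$ are bounded, and
\[
\alpha^s=|v_j|^2/4+\nu_j^s,\qquad2\nabla a^s=v_j\qquad\text{for }|x-v_jt|\le3\sigma t .
\]

Let $0\le\chi\le1$ be smooth, equal to $1$ on $\{|x|\le2\sigma\}$, supported in $\{|x|<3\sigma\}$, and such that $(1-\chi^2)^{1/2}$ is smooth. Put
\[
\chi_j=\chi(x/t-v_j),\qquad\chi_0=\Big(1-\sum_{j\ge1}\chi_j^2\Big)^{1/2},\qquad
\Omega_t=\{x:\min_j|x-v_jt|\ge2\sigma t\}.
\]
Fix $c_0>0$ so small that, when $t$ is large and $|y_j-v_jt|\le\sigma t+1$, the functions $\Gamma_j$ and $\nabla\Gamma_j$ are $O(e^{-c_0t^2})$ in $L^1\cap L^\infty(\{|x-v_jt|\ge2\sigma t\})$. Our Lyapunov functional is
\[
\D(t)=\max_sD_s(t)+e^{-c_0t^2}.
\]
From now on $u$ satisfies \eqref{close} with $\delta\le1$. In particular, $\sup_t\|u(t)\|_{H^1}$ is bounded by a fixed constant.

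\begin{lemma}\label{many}
There exist $\eps_1,T_0,C>0$ with the following property. Assume that $t\ge T_0$, that $\D=\D(t)\le1$, and that
\begin{equation}\label{boot}
\|u(t)-\G[\theta',y']\|_2\le\eps_1,\qquad\max_j|y_j'-v_jt|\le\sigma t\qquad\text{for some }\theta',y' .
\end{equation}
Then $\D\geq\frac12e^{-c_0t^2}$, and there is $\G=\G[\theta,y]$ with $|y_j-y_j'|\le1$ such that, for all $0<\vartheta\le3^{-4}$,
\begin{gather}
\|u-\G\|_{H^1}\le C\D^{1/2},\qquad\|u-\G\|_W\le C\D^{1/4},\label{c1}\\
\int\chi_0^2\rho\le C\D\big(|\log\vartheta|^{-1}+(\D/\vartheta)^{2/n}\big),\label{c2}\\
\int_{\{\rho\le\vartheta\}}\rho\le C\D|\log\vartheta|^{-1}+C\vartheta^{1/2}.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
Since $\sum_{j\ge0}\chi_j^2=1$,
\[
|\nabla u|^2=\sum_{j\ge0}|\nabla(\chi_ju)|^2-\rho\sum_{j\ge0}|\nabla\chi_j|^2 .
\]
The functions $\chi_1,\dots,\chi_N$ have disjoint supports, so $\sum_{j\ge1}\chi_j^2\log\chi_j^2\ge-\chi_0^2$. Therefore
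\[
-\rho\log\rho\ge-\sum_{j\ge1}\chi_j^2\rho\log(\chi_j^2\rho)-\chi_0^2(\rho\log\rho+\rho).
\]
Let $w_j=e^{-iv_j\cdot x/2}\chi_ju$, and choose $s$ so that $s_j(M(w_j)-m_j)\geq0$ for all $j$. From \eqref{Ds2},
\begin{equation}\label{split}
\begin{split}
D_s\ge{}&\sum_{j\ge1}\big(S_{\omega_j}(w_j)-m_j+\gamma|M(w_j)-m_j|\big)\\
&+\int\Big(\frac12|\nabla(\chi_0u)|^2-\chi_0^2\rho\log\rho-C\chi_0^2\rho\Big)-\frac C{t^2}\int_{\Omega_t}\rho .
\end{split}
\end{equation}
We estimate the three parts, for $\eps_1$ small and $T_0$ large.

The $j$-th term of the sum is at least $B_{\omega_j}(w_j)$, because $M(w_j)$ is close to $m_j$. By Lemma~\ref{one} it is at least $c[z_j]_{\Gamma_j}^2$, where $z_j=\chi_ju-\Gamma_j$, for suitable $\theta_j$ and $|y_j-y_j'|\le1$.

For the second part we use the elementary inequality
\[
-\rho\log\rho-C\rho\ge\rho+\tfrac12\rho\log_-\rho-C'\rho^{1+2/n}
\]
together with
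\[
\int\chi_0^2\rho^{1+2/n}\le C\|\chi_0u\|_{H^1}^2\|u\|_{L^{2+4/n}(\Omega_t)}^{4/n}.
\]
The last factor is small by \eqref{boot} and \eqref{gn}, so this term is absorbed.

The third part is absorbed for large $t$, since
\[
\int_{\Omega_t}\rho\le\|\chi_0u\|_2^2+2\sum_j\|z_j\|_2^2+Ce^{-2c_0t^2}.
\]
We arrive at
\begin{equation}\label{coer}
\D\ge c\Big(\sum_{j\ge1}[z_j]_{\Gamma_j}^2+\|\chi_0u\|_{H^1}^2+\int\chi_0^2\rho\log_-\rho\Big)+\frac12e^{-c_0t^2}.
\end{equation}

\emph{Proof of \eqref{c1}.} We have $u-\G=\sum_{j\geq0}z_j$, where $z_0=\chi_0^2u/(1+\sum_{j\ge1}\chi_j)$. This gives the $H^1$ bound. By convexity, $\int A(|z_0|)\le\int\chi_0^2A(|u|)\le C\D$. For $j\ge1$, distinguishing the sets $\{|z_j|\ge|\Gamma_j|\}$ and $\{|z_j|<|\Gamma_j|\}$,
\[
\int A(|z_j|)\le C[z_j]_{\Gamma_j}^2+C\int|z_j||\Gamma_j|^{1/2}\le C\D^{1/2}.
\]
The bound in $W$ now follows from \eqref{lux}.

\emph{Proof of \eqref{c2}.} By \eqref{coer}, the set $\{\rho\le\vartheta\}$ contributes at most $C\D/|\log\vartheta|$. By \eqref{c1}, its complement contributes at most
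\[
\vartheta^{-2/n}\int_{\Omega_t}\rho^{1+2/n}\le C\vartheta^{-2/n}\D^{1+2/n}.
\]

\emph{Proof of \eqref{c3}.} The term $\chi_0^2\rho$ has just been estimated. Let $j\ge1$ and $\rho\le\vartheta$. Where $|\Gamma_j|^2>\vartheta$, we have $\chi_j^2\rho\le\vartheta^{1/2}|\Gamma_j|$. Elsewhere $|\Gamma_j|+|z_j|\le3\vartheta^{1/2}\le\vartheta^{1/4}$, and so
\[
\chi_j^2\rho\le2\vartheta^{1/2}|\Gamma_j|+\frac8{|\log\vartheta|}|z_j|^2\log_-(|\Gamma_j|+|z_j|).
\]
It suffices to integrate and use \eqref{coer}.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{general}}
Take $c\le\min\{\sigma/2,c_0^{1/2}\}$. The constants $C$ below are uniform for such $c$. For small $\delta$ we have $T\ge T_0$ and $e^{-c_0T^2}\le\delta$.

At time $T$, replacing $u$ by $\G[\theta^0,y^0]$ changes the integral in \eqref{Ds2} by $O(\delta)$; for the term containing $J$, integrate by parts once. The new integral equals $\sum_j(\nu_j^s-|v_j|^2/4)m_j+O(\delta)$. Since $E(u)\le E_*+\delta$, we get
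\[
\D(T)\le C\delta .
\]
Let $\Theta=\exp(\delta^{-c})$ for Theorem~\ref{main} and $\Theta=\exp(c\log^2\delta)$ for Theorem~\ref{general}. Let $[T,T^*]$ be the largest subinterval of $[T,T\Theta]$ starting at $T$ on which \eqref{boot} holds and $\D\le\delta^{1/2}$. On this interval Lemma~\ref{many} provides $\theta(t)$ and $y(t)$.

\emph{Step 1: the centers.} Let $P_j(t)=\int(x-v_jt)\chi_j^2\rho$. The weight is $O(t)$, has bounded first derivatives, and equals $x-v_jt$ for $|x-v_jt|\le2\sigma t$. Compute $P_j'$ from the continuity equation, and replace $u$ by $\G$ using \eqref{c1}. Since $2\Im(\bar\Gamma_j\nabla\Gamma_j)=v_j|\Gamma_j|^2$, we obtain
\[
P_j'=O(\delta^{1/4}),\qquad P_j(t)=m_j(y_j(t)-v_jt)+O(\delta^{1/4}t).
\]
Also $P_j(T)=m_j(y_j^0-v_jT)+O(\delta T)$. Hence
\begin{equation}\label{centers}
|y_j(t)-y_j^0-v_j(t-T)|\le C\delta^{1/4}t\qquad\text{on }[T,T^*].
\end{equation}

\emph{Step 2: a first bound on $\D$.} This step applies to both theorems. Fix $s$ and put
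\[
\Psi_{jk}=(\partial_j\partial_k\Psi)(\ell^s/t),\qquad\psi_k=v_k\cdot\Big(\nabla u-\frac{ix}{2t}u\Big).
\]
A direct computation gives
\[
Q_{a^s}=\frac1t\int\sum_{j,k}\Psi_{jk}\psi_j\bar\psi_k,\qquad
\frac d{dt}\int\pi_j^s\rho=\frac1t\Im\int\bar u\sum_k\Psi_{jk}\psi_k .
\]
The matrix $(\Psi_{jk})$ is nonnegative and bounded. It vanishes where $\chi_0\ne1$, and so do $\Delta a^s$ and $\Delta^2a^s$. By the Cauchy--Schwarz inequality,
\[
\Big|\frac d{dt}\int\pi_j^s\rho\Big|\le C\,Q_{a^s}^{1/2}\Big(\frac1t\int\chi_0^2\rho\Big)^{1/2}.
\]
Now use \eqref{Ds}, \eqref{virial}, and \eqref{c2} with $\vartheta=\delta^{1/4}$:
\[
D_s'\le-\frac12Q_{a^s}+\frac Ct\int\chi_0^2\rho\le\frac{C\,\D}{t|\log\delta|}.
\]
Integrating, maximizing over $s$ and applying Gronwall's lemma, we find
\begin{equation}\label{first}
\D(t)\le C\delta\,(t/T)^{C/|\log\delta|}\qquad\text{on }[T,T^*].
\end{equation}
In the case of Theorem~\ref{general}, this gives $\D\le C\delta^{1-Cc}$ on $[T,T^*]$.

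\emph{Step 3: exponentially long times.} In the case of Theorem~\ref{main} we have $\lambda^s=\nu^s$, so $D_s+I_{a^s}$ is constant in time. Let
\[
\tau_k=2^k\delta^{-16n}T,\qquad X_k=\max\{\D(t):T\le t\le\min(\tau_k,T^*)\},\qquad k\ge0 .
\]
By \eqref{first}, $X_0\le C\delta$. Apply Proposition~\ref{mono} to each $a^s$ with $\tau=\tau_k$, and estimate $\mu$ by \eqref{c3} with $\vartheta=\tau_k^{-1/8}$. This yields
\[
X_{k+1}\le X_k+\frac C{\log\tau_k}X_{k+1}+C\tau_k^{-\frac1{16n}} .
\]
We have $\sum_k\tau_k^{-1/(16n)}\le C\delta$ and $\log\tau_k\ge k\log2+|\log\delta|$. Therefore, for small $\delta$,
\[
X_k\le C\delta\prod_{i<k}\Big(1-\frac C{\log\tau_i}\Big)^{-1}\le C\delta(1+k)^C .
\]
Since $\tau_k\ge T\Theta$ for some $k\le2\delta^{-c}$, we again obtain $\D\le C\delta^{1-Cc}$ on $[T,T^*]$.

\emph{Step 4: conclusion.} Choose $c$ so that $Cc\le1/3$, and then $\delta_0$ small. On $[T,T^*]$ we have $\D<\delta^{1/2}$. By \eqref{c1} and \eqref{centers}, the inequalities \eqref{boot} hold strictly with $(\theta',y')=(\theta(t),y(t))$. By continuity, $T^*=T\Theta$. Finally, \eqref{concl} follows from \eqref{c1} and \eqref{centers}. \qed

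\begin{proof}[Proof of Corollary \ref{cor}]
Letting $t\to\infty$ in \eqref{multi} gives $E(U)=E_*$. As $E\in C^1(W)$, we get $E(u)\le E_*+C\delta$. By \eqref{ch} and \eqref{multi},
\[
\Big\|u(T)-\sum_jG_j(T)\Big\|_2\le\delta e^{2T}+Ce^{-cT^2}.
\]
Fix $c'$ small and then $T_1$ large. For every $T\in[T_1,\frac14|\log\delta|]$, the two theorems apply at time $T$, with $\delta'=\delta^{1/3}+e^{-c'T^2}$ in place of $\delta$. Their conclusion at $t=T$ proves the claim on this interval. The choice $T=\frac14|\log\delta|$, for which $\delta'\le2\delta^{1/3}$, proves it for the later times. For $t\le T_1$, it is enough that $u$ is bounded in $W$.
\end{proof}

\section{Stability properties of the real standing waves}

In this section we prove Theorem~\ref{only}.

\subsection{The Gausson}
The integral $\int_0^1\log_-|1+r\zeta|\,dr$ is bounded uniformly in $\zeta\in\mathbb C$. Hence \eqref{taylor} gives $R(\g_\omega,z)\le C(1+|x|^2)|z|^2$. By \eqref{exp} and the conservation laws,
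\[
B_\omega(u(t))=B_\omega(u(0))\le C\|u(0)-\g_\omega\|_\Sigma^2
\]
for $u(0)$ near $\g_\omega$. Lemma~\ref{one} and a continuity argument give \eqref{lip}, even with the $H^1$ norm on the left.

\subsection{Degeneracy of the other solutions}
Let $\varphi\ne0$ be a real solution of \eqref{ell}. By elliptic regularity, $\varphi$ is of class $C^2$ and vanishes at infinity. Since $\omega-\log\varphi^2\to+\infty$, Kato's inequality and interior estimates show that $\varphi$ and $\nabla\varphi$ decay exponentially. Recall that $\nabla\varphi=0$ almost everywhere on $\{\varphi=0\}$. All products below are taken to be zero on that set.

Testing \eqref{ell} with $\varphi(\varphi^2+\eps)^{-1/4}$ and letting $\eps\to0$ gives $\int|\nabla\varphi|^2|\varphi|^{-1/2}<\infty$. Thus $(\log\varphi^2)\nabla\varphi\in L^2$. It follows that $\varphi\log\varphi^2\in H^1$, with gradient $(2+\log\varphi^2)\nabla\varphi$, and that $\varphi\in H^3$. With $\mathcal L=-\Delta+\omega-\log\varphi^2$, we then have
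\[
\mathcal L\,\partial_k\varphi=2\partial_k\varphi,\qquad\mathcal L(x_k\varphi)=-2\partial_k\varphi .
\]
Therefore
\begin{equation}\label{kernel}
\phi_k:=\partial_k\varphi+x_k\varphi\in H^2\cap\Sigma\qquad\text{satisfies}\qquad\mathcal L\phi_k=0,\quad\phi_k\log\varphi^2\in L^2 .
\end{equation}
This is a form of the commutation relation behind the Bakry--\'Emery method \cite{BE}.

If $\phi_k=y_k\varphi$ for every $k$, with $y\in\R^n$, then $\varphi$ is a multiple of $e^{-|x-y|^2/2}$, so $\varphi=\pm\g_\omega(\cdot-y)$. Hence, for any other solution, some $\phi=\phi_k$ satisfies
\[
d:=\operatorname{dist}_{L^2}(\phi,\R\varphi)>0 .
\]

\subsection{Growth of perturbations}
Let $h(t)=(1+2it)\phi$ and $\tilde u=e^{i\omega t}(\varphi+\eps h)$ with $0<\eps<1$. By \eqref{kernel}, $\tilde u$ solves \eqref{nls} with right-hand side
\[
f_\eps=e^{i\omega t}\big((\varphi+\eps h)\log|1+\eps h/\varphi|^2-2\eps\phi\big).
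\]
Since $\Re h=\phi$, we have $f_\eps/\eps\to0$ almost everywhere. The inequality $|(1+\zeta)\log|1+\zeta||\le C|\zeta|(1+\log_+|\zeta|)$ gives
\[
|f_\eps|/\eps\le C|h|\big(1+\log_+|h|+|\log\varphi^2|\big)\in L^\infty_{\rm loc}(\R;L^2).
\]
By dominated convergence and \eqref{ch}, the solution with $u(0)=\varphi+\eps\phi$ satisfies $\|u(t)-\tilde u(t)\|_2=o(\eps)$ for each fixed $t>0$.

The orbit $\{e^{i\theta}\varphi(\cdot-y)\}$ is an embedded $C^1$ submanifold of $L^2$. Its tangent space at $\varphi$ is the real span of $i\varphi$ and the $\partial_k\varphi$. Looking at imaginary parts, we see that the distance from $h(t)$ to this space is at least $2td$. Hence
\[
\liminf_{\eps\to0}\frac1\eps\inf_{\theta,y}\|u(t)-e^{i\theta}\varphi(\cdot-y)\|_2\ge2td .
\]
For large $t$ this contradicts \eqref{lip}, and Theorem~\ref{only} is proved. \qed

\end{document}
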